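\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsthm,amssymb,mathrsfs,bm}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\Levy}{L\'{e}vy}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathscr{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Lg}{\mathscr{L}}
\newcommand{\Ld}{\widehat{\mathscr{L}}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[thm]{Remark}
\newtheorem{Hyp}[thm]{Hypothesis}
\allowdisplaybreaks

\begin{document}
\begin{center}
\Large\textbf{A Short Proof of the Fredholm and Sturm--Liouville Characterizations in the Kac Killing Penalization of \Levy\ Processes}
\end{center}
\begin{center}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
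Iba recently proved that the Kac killing penalization of a recurrent \Levy\ process by a compactly supported measure has a limit, and that the function describing this limit is the unique solution of a Fredholm equation, or equivalently of a Sturm--Liouville equation with a growth condition. We give a short proof under the same hypotheses. One resolvent identity, obtained by stopping the process at its killing time, yields the existence of the limit, a formula for it, and uniqueness for the Fredholm equation. A second resolvent identity shows that the two equations are equivalent, and also gives the increment condition in the case of a finite second moment. The proof uses no compact operators, energy inequality, or subsequences, and it quotes no Liouville theorem.
\end{abstract}

\section{Introduction}
\subsection{Penalization Problem}
To \emph{penalize} a Markov process $((X_t),(\F_t),(\P_x))$ by a non-negative weight $(\Gamma_t)$ is to find the limit of
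\begin{align}
\frac{\P_x[F_s\cdot\Gamma_t]}{\P_x[\Gamma_t]}\qquad\text{for}\ F_s\in b\F_s
\end{align}
as the deterministic or random time $t$ tends to infinity. Here $\P_x[\cdot]$ is the expectation, and $b\F_s$ is the set of bounded $\F_s$-measurable variables. In the \emph{Kac killing penalization}, the weight is built from the local times $L^y$ and a positive measure $\mu$:
\begin{align}
\label{weight}
\Gamma_t^\mu:=e^{-A_t},\qquad A_t:=\int_\R L_t^y\,\mu(dy).
\end{align}

Roynette--Vallois--Yor \cite{RVY} solved this problem for Brownian motion, and described the limit by a solution of $\frac12f''=f\cdot\mu$ with prescribed slopes at $\pm\infty$. Yano--Yano--Yor \cite{YYY} obtained the limit for symmetric stable processes. For general \Levy\ processes, measures carried by one, two, and finitely many points were treated by Takeda--Yano \cite{TY}, Iba--Yano \cite{IY}, and Iba \cite{Iba-multi}, respectively.

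Iba \cite{Iba} then treated every finite measure with compact support, and found the analogue of the Brownian equation. That proof, the only one we know of, has two parts. The first solves a Fredholm equation by an energy inequality and the Fredholm alternative, with a separate case for the eigenvalue $1$, and then reaches the limit through a priori bounds and the Arzel\`a--Ascoli theorem. The second compares the two equations. It relies on estimates for the \Levy\ measure, the theorem on submultiplicative moments, and the Liouville theorems of Berger--Schilling \cite{BS} and Grzywny--Kwa\'snicki \cite{GK}. The purpose of this paper is to prove the same theorems without these tools.

\subsection{\Levy\ Process, Resolvent, and Generator}
This subsection and the next list the background facts that we use. All of them predate \cite{Iba}. Let $X$ be a real \Levy\ process, started at $x$ under $\P_x$, with $\P_0[e^{i\lambda X_t}]=e^{-t\Psi(\lambda)}$. Our standing assumption is that of \cite{Iba}.

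\begin{Hyp}
\label{Hyp}
$X$ is recurrent, and $\int_0^\infty|q+\Psi(\lambda)|^{-1}\,d\lambda<\infty$ for every $q>0$.
\end{Hyp}

The resolvent $U^qf(x):=\P_x[\int_0^\infty e^{-qt}f(X_t)\,dt]$ then has a bounded continuous density:
\begin{align}
\label{rq}
U^qf(x)=\int_\R f(y)r_q(y-x)\,dy,\qquad
r_q(x)=\frac1\pi\int_0^\infty\Re\left(\frac{e^{-i\lambda x}}{q+\Psi(\lambda)}\right)d\lambda
\end{align}
(Theorems II.16 and II.19 of \cite{Bertoin} and Corollary 15.1 of \cite{Tsukada}). We have
\begin{align}
\label{rq-lim}
r_q(0)\to\infty,\qquad qr_q(0)\to0\qquad\text{as}\ q\to0+
\end{align}
(Theorem 37.5 of \cite{Sato} and Lemma 15.5 of \cite{Tsukada}). The hitting time $\tau_0$ of the origin satisfies
\begin{align}
\label{hit}
\P_x[e^{-q\tau_0}]=\frac{r_q(-x)}{r_q(0)}
\end{align}
(Corollary II.18 of \cite{Bertoin}). The measure $dL_t^y$ is carried by $\{t:X_t=y\}$ and is normalized by
\begin{align}
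\label{LT}
\P_x\left[\int_0^\infty e^{-qt}\,dL_t^y\right]=r_q(y-x).
\end{align}
When $\mu$ is finite, $A$ is a finite continuous additive functional (Chapter V of \cite{Bertoin}).

Let $\Ld$ be the generator on $C_0(\R)$ of the dual process $-X$. It commutes with translations, and its domain contains $C_c^\infty(\R)$ (Theorem 31.5 of \cite{Sato}). The resolvent of $-X$ is convolution with $r_q$, and it inverts $q-\Ld$. Thus
\begin{align}
\label{inverse}
r_q*\Ld g=q\,r_q*g-g\qquad\text{for}\ g\in C_c^\infty(\R).
\end{align}
As in \cite{Iba}, let $\mathscr A$ be the class of measurable $f$ such that $f\,\Ld g\in L^1(\R)$ for all $g\in C_c^\infty(\R)$. For a finite signed measure $\nu$, the equation $\Lg f=\nu$ means that $f\in\mathscr A$ and
\begin{align}
\label{weak}
\int_\R f(x)\Ld g(x)\,dx=\int_\R g(y)\,\nu(dy)\qquad\text{for}\ g\in C_c^\infty(\R).
\end{align}

\subsection{Renormalized Zero Resolvent}
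Put $h_q(x):=r_q(0)-r_q(-x)$, which is non-negative by (\ref{hit}). We will always use this definition in the form
\begin{align}
\label{split}
r_q(y-x)=r_q(0)-h_q(x-y).
\end{align}
By Theorem 1.1 of Takeda--Yano \cite{TY}, there is a finite continuous function $h$, the \emph{renormalized zero resolvent}, such that
\begin{align}
\label{h-conv}
h_q\to h\quad\text{uniformly on compact sets as}\ q\to0+.
\end{align}
For Theorem \ref{main3} only, we also need Theorem 1.2 of \cite{TY}: if $m^2:=\P_0[X_1^2]<\infty$, then
\begin{align}
\label{h-incr}
\lim_{x\to\pm\infty}\big(h(x+z)-h(x)\big)=\pm\frac z{m^2}\qquad\text{for}\ z\in\R.
\end{align}

The last assertion of Theorem \ref{main1} involves the following objects. For a nonempty compact set $K$ with hitting time $\tau_K$, let $\varphi_K(x):=\lim_{q\to0+}r_q(0)(1-\P_x[e^{-q\tau_K}])$. This function vanishes on $K$. The \emph{equilibrium measure} $\mu_K$ and the \emph{Robin constant} $k(K)$ are the probability measure on $K$ and the constant for which
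\begin{align}
\label{equilibrium}
\varphi_K=h*\mu_K-k(K)
\end{align}
(Theorem 1.2 of Iba--Rivero \cite{IR}), where $h*\nu(x):=\int h(x-y)\,\nu(dy)$.

\subsection{Main Results}
Fix a nonzero finite positive measure $\mu$ whose support $K$ is compact. For a function $f$ that is bounded and measurable on $K$, write
\begin{align}
\mu[f]:=\int_Kf\,d\mu,\qquad T^\mu f(x):=\int_Kh(x-y)f(y)\,\mu(dy)\qquad\text{for}\ x\in\R.
\end{align}
Let $\bm e_q$ be an exponential time of rate $q$, independent of $X$. We prove the following three theorems of Iba. The second is the main result of \cite{Iba}, and its last assertion rests on the first.

\begin{thm}[Theorem 1.4 of Iba \cite{Iba}]
\label{main1}
For every $x\in\R$, the limit
\begin{align}
\varphi^\mu(x):=\lim_{q\to0+}r_q(0)\P_x\big[\Gamma^\mu_{\bm e_q}\big]
\end{align}
exists in $(0,\infty)$, and
\begin{align}
\label{penal}
\lim_{q\to0+}\frac{\P_x[F_t\cdot\Gamma^\mu_{\bm e_q}]}{\P_x[\Gamma^\mu_{\bm e_q}]}
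=\P_x\left[F_t\cdot\frac{\varphi^\mu(X_t)\Gamma_t^\mu}{\varphi^\mu(x)}\right]\qquad\text{for}\ t\ge0,\ F_t\in b\F_t.
\end{align}
There is a constant $C^\mu$ with $\varphi^\mu=C^\mu+T^\mu\varphi^\mu$ on $\R$, and $(C^\mu,\varphi^\mu|_K)$ is the unique solution $(C,f)\in\R\times C(K)$ of
\begin{align}
\label{Fredholm}
f-T^\mu f=C\quad\text{on}\ K,\qquad\mu[f]=1.
\end{align}
If $\mu=c\mu_K$ with $c>0$, then $\varphi^\mu=\varphi_K+1/c$.
\end{thm}

\begin{thm}[Theorem 1.6 of Iba \cite{Iba}]
\label{main2}
For $f\in C(\R)$, the following two conditions are equivalent:
\begin{enumerate}
\item $f=C+T^\mu f$ on $\R$ for some constant $C$, and $\mu[f]=1$.
\item $f-h\in C_b(\R)$ and $\Lg f=f\cdot\mu$.
\end{enumerate}
They hold if and only if $f=\varphi^\mu$.
\end{thm}

The requirement $f\in\mathscr A$ in condition 2 is automatic: by Lemma \ref{lem-int}, $\mathscr A$ contains every measurable function bounded in absolute value by a multiple of $1+h$.

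\begin{thm}[Theorem 1.7 of Iba \cite{Iba}]
\label{main3}
Suppose that $m^2<\infty$, and let $f\in C(\R)$ solve $\Lg f=f\cdot\mu$. Then $f-h\in C_b(\R)$ if and only if
\begin{align}
\label{f-incr}
\lim_{x\to\pm\infty}\big(f(x+z)-f(x)\big)=\pm\frac z{m^2}\qquad\text{for}\ z\in\R.
\end{align}
\end{thm}

Our method is to substitute (\ref{split}) into an exact resolvent identity and let $q\to0+$. For Theorem \ref{main1}, the outcome is
\begin{align}
\label{key}
\mu[f]\,\varphi^\mu=T^\mu f+N_0(f-T^\mu f)\qquad\text{for every}\ f\in C(K),
\end{align}
where $N_0(x,\cdot)$ is the law of the point at which $X$ dies when it is killed at rate $dA_t$. The choice $f=1$ computes $\varphi^\mu$, and the choice of a solution of (\ref{Fredholm}) proves uniqueness. For Theorems \ref{main2} and \ref{main3}, the outcome is a description of all bounded continuous solutions of $\Lg u=\nu$ (Proposition \ref{prop-Poisson}). Theorem \ref{main2} is its special case $u=f-h$, $\nu=f\cdot\mu-\delta_0$.

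\begin{Rem}
The ingredients have the following sources. Resolvent identities for additive functionals are classical; see Fitzsimmons--Pitman \cite{FP}. Separating the divergent constant in a first-passage decomposition is a standard device of recurrent potential theory; see Port--Stone \cite{PS}. At the time $\tau_K$ it gives $\varphi_K(x)=h(x-z)-\P_x[h(X_{\tau_K}-z)]$ for $z\in K$, a formula of Iba recalled in \cite{IR} and in Theorem 2.4 of Zhao \cite{Zhao}. Identity (\ref{key}) is its counterpart for killing at a rate, the kind of killing on which Neveu \cite{Neveu} based the potential theory of Harris chains. Reducing $\Lg u=0$ to a convolution equation is familiar from proofs of Liouville theorems, such as that of K\"uhn \cite{Kuhn}.

From \cite{Iba} we keep, and reprove, identity (\ref{id2}), the passage to the limit in Proposition \ref{prop-fund}, and the Fourier bound (\ref{Fourier}), which goes back to Tsukada \cite{Tsukada}. The use of differences $f(\cdot+z)-f$ also appears in the appendix of \cite{Iba}. The simplification comes from (\ref{key}), Lemma \ref{lem-int}, and Proposition \ref{prop-Poisson}.
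\end{Rem}

\subsection{Organization}
Section \ref{S2} constructs $\varphi^\mu$ and solves (\ref{Fredholm}). Section \ref{S3} finishes the proof of Theorem \ref{main1}. Section \ref{S4} proves Theorems \ref{main2} and \ref{main3}. We do not revisit the path decomposition and the constant clock limit, which \cite{Iba} derives afterwards. From now on we omit the superscript $\mu$.

\section{Fredholm Equation}
\label{S2}
For $q>0$, $x\in\R$, and $f$ bounded and measurable on $K$, put
\begin{align}
\varphi_q(x):=r_q(0)\P_x[\Gamma_{\bm e_q}],\qquad T_qf(x):=\int_Kh_q(x-y)f(y)\,\mu(dy).
\end{align}
The measure $dA_t$ is carried by $\{t:X_t\in K\}$, so we may also define
\begin{align}
N_qf(x):=\P_x\left[\int_0^\infty e^{-qt}f(X_t)\Gamma_t\,dA_t\right]\qquad\text{for}\ q\ge0.
\end{align}
Since $\Gamma_t\,dA_t=-d\Gamma_t$, the measures $N_q(x,\cdot)$ on $K$ have mass at most $1$. They increase to $N_0(x,\cdot)$ as $q\downarrow0$. Integration by parts gives
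\begin{align}
\label{mass}
N_q1(x)=1-\P_x[\Gamma_{\bm e_q}]=1-\frac{\varphi_q(x)}{r_q(0)}\qquad\text{for}\ q>0.
\end{align}

\begin{lem}
\label{lem-id}
For $q>0$ and $f\in C(K)$, the following identities hold on $\R$:
\begin{align}
\label{id1}
\mu[f]\,\varphi_q&=T_qf+N_q(f-T_qf),\\
\label{id2}
\varphi_q-T_q\varphi_q&=r_q(0)\big(1-\mu[\varphi_q]\big).
\end{align}
\end{lem}
\begin{proof}
For bounded measurable $f$, (\ref{LT}) and (\ref{split}) give
\begin{align}
\label{Rq}
R_qf(x):=\P_x\left[\int_0^\infty e^{-qt}f(X_t)\,dA_t\right]=r_q(0)\mu[f]-T_qf(x).
\end{align}
We apply the Markov property at time $s$ inside an integral $dA_s$. (This is the strong Markov property at the right-continuous inverse of $A$, after a change of variables.) By Fubini's theorem and $\int_0^t\Gamma_s\,dA_s=1-\Gamma_t$,
\begin{align*}
N_qR_qf(x)&=\P_x\left[\int_0^\infty\Gamma_s\,dA_s\int_s^\infty e^{-qt}f(X_t)\,dA_t\right]\\
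&=\P_x\left[\int_0^\infty e^{-qt}f(X_t)(1-\Gamma_t)\,dA_t\right]=R_qf(x)-N_qf(x).
\end{align*}
Hence, by (\ref{Rq}) and (\ref{mass}),
\begin{align*}
N_qf=R_qf-N_qR_qf=\mu[f]\,\varphi_q-T_qf+N_qT_qf,
\end{align*}
which is (\ref{id1}). In the same way, since $\int_0^t(\Gamma_t/\Gamma_s)\,dA_s=1-\Gamma_t$,
\begin{align*}
R_q\varphi_q(x)=r_q(0)\P_x\left[\int_0^\infty dA_s\int_s^\infty qe^{-qt}\frac{\Gamma_t}{\Gamma_s}\,dt\right]=r_q(0)-\varphi_q(x).
\end{align*}
By (\ref{Rq}), this is (\ref{id2}).
\end{proof}

Taking $f=1$ in (\ref{id1}) and using $T_q1\ge0$, we obtain
\begin{align}
\label{bound}
0\le\varphi_q\le\frac{1+T_q1}{\mu(K)}.
\end{align}

\begin{prop}
\label{prop-Fred}
The pointwise limit $\varphi:=\lim_{q\to0+}\varphi_q$ exists and is finite and continuous. It satisfies $\mu[\varphi]=1$, and $\varphi-T\varphi$ is constant on $\R$. Conversely, if $(C,f)\in\R\times C(K)$ solves (\ref{Fredholm}), then $\varphi=C+Tf$ on $\R$. In particular, $f=\varphi|_K$ and $C=\varphi-T\varphi$.
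\end{prop}
\begin{proof}
By (\ref{h-conv}), $T_qf\to Tf$ uniformly on compact sets. The right-hand side of (\ref{id1}) therefore converges pointwise to $Tf+N_0(f-Tf)$. The case $f=1$ shows that $\varphi$ exists and is finite, and the general case gives (\ref{key}). Now (\ref{mass}) and $r_q(0)\to\infty$ imply $N_01=1$. Thus, for a solution of (\ref{Fredholm}), identity (\ref{key}) reads $\varphi=Tf+C$.

By (\ref{bound}), the functions $\varphi_q$ are uniformly bounded on $K$ for small $q$. By bounded convergence, $\mu[\varphi_q]\to\mu[\varphi]$, and the left-hand side of (\ref{id2}) tends to $\varphi-T\varphi$. The right-hand side does not depend on $x$, so this limit is a finite constant. Since $r_q(0)\to\infty$, we must have $\mu[\varphi]=1$. Finally, $\varphi$ is continuous because $T\varphi$ is.
\end{proof}

\section{Kac Killing Penalization}
\label{S3}
One majorant will serve for all remaining limits. Define
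\begin{align}
H(x):=\sup_{q>0}\big(h_q(x)+h_q(-x)\big).
\end{align}
It is even and lower semicontinuous, and it dominates $h$ and every $h_q$.

\begin{lem}
\label{lem-H}
The function $H$ is subadditive and locally bounded, and
\begin{align}
\label{h-diff}
|h(x+z)-h(x)|\le H(z)\qquad\text{for}\ x,z\in\R.
\end{align}
There is a constant $c_0$ such that $\P_0[H(X_t)]\le c_0(t+2)$ for all $t\ge0$.
\end{lem}
\begin{proof}
By (\ref{hit}), $p(x):=\P_x[e^{-q\tau_0}]$ equals $1-h_q(x)/r_q(0)$. One way to reach $0$ from $x+z$ is to visit $z$ on the way, so
\begin{align*}
p(x+z)\ge p(x)p(z)\ge p(x)+p(z)-1.
\end{align*}
Thus $h_q$ is subadditive. Hence so are $H$ and $h$, and (\ref{h-diff}) follows. On a given compact set, the functions $h_q$ with $q<q_0$ are uniformly bounded for some $q_0>0$, by (\ref{h-conv}). For $q\ge q_0$ we have $h_q\le r_q(0)\le r_{q_0}(0)$, by (\ref{LT}). So $H$ is locally bounded.

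For $\lambda>0$ we have $\Psi(\lambda)\ne0$, since otherwise $X$ would stay on a lattice and have no resolvent density. As $\Re\Psi\ge0$, we have $|q+\Psi|\ge|\Psi|$, and (\ref{rq}) gives
\begin{align}
\label{Fourier}
H(x)\le\frac2\pi\int_0^\infty\frac{1-\cos\lambda x}{|\Psi(\lambda)|}\,d\lambda.
\end{align}
The last assertion follows from Hypothesis \ref{Hyp} and
\[
\P_0[1-\cos\lambda X_t]\le\big|1-e^{-t\Psi(\lambda)}\big|\le\min\{t|\Psi(\lambda)|,2\}\le\frac{(t+2)|\Psi(\lambda)|}{|1+\Psi(\lambda)|}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
In view of Proposition \ref{prop-Fred}, it remains to prove (\ref{penal}), the positivity of $\varphi$, and the formula for $\mu=c\mu_K$. By the Markov property at time $t$ and the lack of memory of $\bm e_q$,
\begin{align*}
r_q(0)\P_x[F_t\Gamma_{\bm e_q}]=r_q(0)\P_x[F_t\Gamma_{\bm e_q};\,\bm e_q\le t]+e^{-qt}\P_x[F_t\Gamma_t\varphi_q(X_t)].
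\end{align*}
The first term is at most $t\|F_t\|_\infty\,qr_q(0)$ in absolute value, so it tends to $0$. By (\ref{bound}) and Lemma \ref{lem-H}, the variables $\varphi_q(X_t)$ are dominated by $\mu(K)^{-1}+\sup_KH+H(X_t)$, which is $\P_x$-integrable. Therefore
\begin{align}
\label{unnormalized}
\lim_{q\to0+}r_q(0)\P_x[F_t\Gamma_{\bm e_q}]=\P_x[F_t\Gamma_t\varphi(X_t)].
\end{align}

Suppose that $\varphi(x)=0$. Since $\varphi\ge0$ and $\Gamma_t>0$, (\ref{unnormalized}) with $F_t=1$ gives $\P_x[\varphi(X_t)]=0$ for all $t$. Then $U^q\varphi(x)=0$, and by continuity $\varphi(y)r_q(y-x)=0$ for all $y$ and $q$. But $r_q(y-x)\to\infty$ as $q\to0+$, by (\ref{split}). Hence $\varphi\equiv0$, which contradicts $\mu[\varphi]=1$. So $\varphi>0$, and (\ref{penal}) follows from (\ref{unnormalized}).

If $\mu=c\mu_K$, take $f=1/c$. Then $\mu[f]=1$, and $Tf=\varphi_K+k(K)$ by (\ref{equilibrium}). As $\varphi_K$ vanishes on $K$, (\ref{Fredholm}) holds with $C=1/c-k(K)$. Proposition \ref{prop-Fred} gives $\varphi=C+Tf=\varphi_K+1/c$.
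\end{proof}

\section{Fredholm and Sturm--Liouville Equations}
\label{S4}
\subsection{The Fundamental Solution}
The integrability that we need follows from the sign of $\Ld g$ at the zeros of a non-negative function $g$, that is, from the positive maximum principle.

\begin{lem}
\label{lem-int}
If $g\in C_c^\infty(\R)$, then $(1+H)\Ld g\in L^1(\R)$.
\end{lem}
\begin{proof}
By Lemma \ref{lem-H}, $b:=U^1H(0)$ is finite and $|H(x+z)-H(x)|\le H(z)$. Integrating this inequality against the probability density $r_1(z)$ gives $|U^1H-H|\le b$. So, with $V:=1+b+H$, the function $U^1V$ is locally bounded and dominates $1+H$.

Every test function is a difference of non-negative ones, so we may assume that $g\ge0$. Put $w:=g-\Ld g$. If $g(x)=0$, then $\Ld g(x)=\lim_{t\to0+}t^{-1}\P_0[g(x-X_t)]\ge0$. Hence $w^+:=\max\{w,0\}$ is continuous with compact support. By (\ref{inverse}), $r_1*w=g\ge0$. Since $|w|=2w^+-w$, it follows that $r_1*|w|\le2\,r_1*w^+$. By Tonelli's theorem,
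\begin{align*}
\int_\R(1+H)|w|\,dx&\le\int_\R(U^1V)\,|w|\,dx=\int_\R V\,(r_1*|w|)\,dx\\
&\le2\int_\R V\,(r_1*w^+)\,dx=2\int_\R(U^1V)\,w^+\,dx<\infty.
\end{align*}
As $(1+H)g$ is integrable, the lemma follows.
\end{proof}

The next statement is Proposition 4.4 of \cite{Iba}. The stable case is due to Tsukada \cite{Tsukada-stable}.

\begin{prop}
\label{prop-fund}
We have $\Lg1=0$, and $\Lg h(\cdot-y)=\delta_y$ for every $y\in\R$.
\end{prop}
\begin{proof}
Evaluate (\ref{inverse}) at $y$ and substitute (\ref{split}):
\begin{align*}
r_q(0)\int_\R\Ld g(x)\,dx-\int_\R h_q(x-y)\Ld g(x)\,dx=q\,(r_q*g)(y)-g(y).
\end{align*}
Let $q\to0+$. The right-hand side tends to $-g(y)$, because $|q\,r_q*g|\le qr_q(0)\|g\|_{L^1}$. Since $h_q(x-y)\le H(x)+H(y)$, Lemma \ref{lem-int} shows that the second integral tends to the finite limit $\int h(x-y)\Ld g(x)\,dx$. As $r_q(0)\to\infty$, the first integral must be $0$, and so this limit equals $g(y)$.
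\end{proof}

\subsection{Equivalence of the Two Equations}
\begin{prop}
\label{prop-Poisson}
Let $\nu$ be a finite signed measure with compact support. For a function $u:\R\to\R$, the following two conditions are equivalent:
\begin{enumerate}
\item[\rm(a)] $\nu(\R)=0$ and $u-h*\nu$ is constant.
\item[\rm(b)] $u\in C_b(\R)$ and $\Lg u=\nu$.
\end{enumerate}
\end{prop}
\begin{proof}
Assume (a). Then $h*\nu(x)=\int(h(x-y)-h(x))\,\nu(dy)$ is continuous, and it is bounded by (\ref{h-diff}). Proposition \ref{prop-fund} and Fubini's theorem, which Lemma \ref{lem-int} justifies, give $\Lg u=\nu$.

Assume (b). Apply (\ref{weak}) to the test function $g(\cdot-z)$ and integrate against $r_q(z)\,dz$. Since $u$ is bounded and $\Ld g$ is integrable, we obtain
\begin{align*}
\int_\R u\,(r_q*\Ld g)\,dx=\int_\R(r_q*g)\,d\nu.
\end{align*}
By (\ref{inverse}) and Fubini's theorem, this says that
\begin{align*}
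\int_\R g(x)\big(qU^qu(x)-u(x)\big)\,dx=\int_\R g(x)\left(\int_\R r_q(y-x)\,\nu(dy)\right)dx.
\end{align*}
The test function $g$ is arbitrary, and the two functions multiplying it are continuous. So they are equal, and (\ref{split}) gives
\begin{align}
\label{id3}
qU^qu=u-h_q*\nu+r_q(0)\,\nu(\R).
\end{align}
Let $q\to0+$. The left-hand side is bounded by $\|u\|_\infty$, while $h_q*\nu\to h*\nu$ pointwise and $r_q(0)\to\infty$. Hence $\nu(\R)=0$, and $qU^qu\to u-h*\nu$ pointwise.

By the strong Markov property at $\tau_0$,
\begin{align*}
qU^qu(x)=\P_x\left[\int_0^{\tau_0}qe^{-qt}u(X_t)\,dt\right]+\P_x[e^{-q\tau_0}]\,qU^qu(0).
\end{align*}
Together with (\ref{hit}), this yields
\begin{align*}
|qU^qu(x)-qU^qu(0)|\le2\|u\|_\infty\big(1-\P_x[e^{-q\tau_0}]\big)=2\|u\|_\infty\frac{h_q(x)}{r_q(0)}\to0.
\end{align*}
Thus the limit $u-h*\nu$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
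Put $u:=f-h$ and $\nu:=f\cdot\mu-\delta_0$. Then
\begin{align*}
\nu(\R)=\mu[f]-1,\qquad u-h*\nu=f-Tf,
\end{align*}
so condition 1 is condition (a) of Proposition \ref{prop-Poisson}. Since $\Lg h=\delta_0$, condition 2 is condition (b). The two are therefore equivalent. By Proposition \ref{prop-Fred}, $\varphi$ satisfies condition 1, and any $f$ satisfying it equals $C+Tf=\varphi$.
\end{proof}

\subsection{The Finite Second Moment Case}
\begin{proof}[Proof of Theorem \ref{main3}]
By (\ref{h-incr}), (\ref{h-diff}), and bounded convergence,
\begin{align}
\label{T-incr}
\lim_{x\to\pm\infty}\big(Tf(x+z)-Tf(x)\big)=\pm\frac{\mu[f]\,z}{m^2}.
\end{align}
If $f-h\in C_b(\R)$, then $f=C+Tf$ and $\mu[f]=1$ by Theorem \ref{main2}, and (\ref{f-incr}) follows.

Conversely, assume (\ref{f-incr}) and fix $z\ne0$. The function $u:=f(\cdot+z)-f$ is continuous and has finite limits at $\pm\infty$, so it is bounded. Let $\nu:=f\cdot\mu$, and let $\nu_z$ be its image under $y\mapsto y-z$. By translation invariance, $\Lg u=\nu_z-\nu$. Since $h*\nu=Tf$ and $h*\nu_z=Tf(\cdot+z)$, Proposition \ref{prop-Poisson} shows that
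\begin{align*}
(f-Tf)(x+z)-(f-Tf)(x)
\end{align*}
does not depend on $x$. By (\ref{f-incr}) and (\ref{T-incr}), its limits at $\pm\infty$ are $\pm(1-\mu[f])z/m^2$. These must agree, so $\mu[f]=1$ and the difference vanishes. As $z$ was arbitrary, $f-Tf$ is constant. Theorem \ref{main2} now gives $f-h\in C_b(\R)$.
\end{proof}

\end{document}
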